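\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Dl}{\mathcal{D}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\longleftrightarrow}

\begin{document}
\title[A short proof of the mean-field bounds]{A short proof of the mean-field bounds for Poisson-Boolean percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

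\begin{abstract}
We give a short proof of the bounds $\gamma \ge 1$, $\delta \ge 2$ and $\triangle \ge 2$ for Poisson-Boolean percolation, which are due to Dewan and Muirhead. The arithmetic-geometric mean inequality replaces their relative entropy method, and one use of the Mecke equation replaces their lattice animal estimates. We also dispense with the sharpness theorem of Duminil-Copin, Raoufi and Tassion, so that the radii need a finite moment of order $3d$ rather than $5d-3$.
\end{abstract}
\maketitle

\section{Introduction}
Near its critical point a percolation model is expected to obey power laws, and in high dimension the powers should be those of a branching process. A \textit{mean-field bound} says that one half of this prediction holds in every dimension; see \cite[Chapters 9 and 10]{gri99} for the lattice theory.

\smallskip
This paper concerns such bounds for the \textit{Poisson-Boolean model} \cite{gil61,hal85,mr96} in dimension $d \ge 2$. Fix a probability measure $\mu$ on $(0,\infty)$; balls of radius zero affect neither volumes nor connections, so we exclude them. Identify $(x,r)$ with the closed ball $x + B_r \subset \R^d$, and give the space of balls the measure $m = dx \otimes d\mu$. Under $\P_\lambda$, let $\eta$ be a Poisson process of balls with intensity $\lambda m$, and let $\mathcal{O}$ be their union. We always assume that
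\begin{equation}
\label{a:wk}
\int r^d \, d\mu(r) < \infty ,
\end{equation}
so that almost surely each bounded set meets finitely many balls of $\eta$.

\smallskip
The \textit{cluster} $\Cl(K)$ of a set $K \subset \R^d$ is the union of $K$ and of all balls of $\eta$ joined to $K$ by a finite chain of intersecting balls of $\eta$. We write $K \lr X$ if $\Cl(K)$ meets $X$, and $K \lr \infty$ if $\Cl(K)$ is unbounded. Set
\[ \Cl = \Cl(\{0\}) , \quad V = \Vol(\Cl) , \quad \theta(\lambda) = \P_\lambda[0 \lr \infty] \quad \text{and} \quad \lambda_c = \inf\{\lambda : \theta(\lambda) > 0\} . \]
Under \eqref{a:wk} one has $0 < \lambda_c < \infty$ \cite{hal85,gou08}.

\subsection{Critical exponents}
Let $\chi(\lambda) = \E_\lambda[V]$ be the \textit{susceptibility}. We say that the exponent $\gamma$, $\delta$ or $\triangle$ exists if, respectively,
\begin{align*}
\chi(\lambda_c - \eps) &= \eps^{-\gamma + o(1)} && \text{as } \eps \downarrow 0, \\
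\P_{\lambda_c}[V > y] &= y^{-1/\delta + o(1)} && \text{as } y \to \infty, \\
\E_{\lambda_c - \eps}[V^k] &= \eps^{-\gamma - \triangle(k-1) + o(1)} && \text{as } \eps \downarrow 0, \text{ for each integer } k \ge 1 .
\end{align*}
For Bernoulli percolation, the bounds $\gamma \ge 1$, $\delta \ge 2$ and $\triangle \ge 2$ go back to \cite{an84,ab87,dn85}. Dewan and Muirhead \cite[Theorem 1.1]{dm} proved them for the Poisson-Boolean model when $\int r^{5d-3} d\mu(r) < \infty$. Their starting point is the estimate
\begin{equation}
\label{e:drt}
\theta(\lambda_c + \eps) \ge c \eps \quad \text{for small } \eps > 0,
\end{equation}
which Duminil-Copin, Raoufi and Tassion \cite{drt20} had derived from the OSSS inequality under that condition. Mean-field bounds have since been obtained for marked random connection models \cite{cd,cl}, under hypotheses that exclude balls of unbounded radius.

\subsection{Main results}
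Since $3d \le 5d-3$, the following contains the theorem of Dewan and Muirhead.

\begin{theorem}[Mean-field bounds]
\label{t:mfb}
Assume that
\begin{equation}
\label{a:str}
\int r^{3d} \, d\mu(r) < \infty .
\end{equation}
Then each of the bounds $\gamma \ge 1$, $\delta \ge 2$ and $\triangle \ge 2$ holds whenever the exponent in it exists.
\end{theorem}

We deduce it from two estimates that make no reference to exponents. Define the \textit{magnetisation} $M_\lambda(\rho) = \E_\lambda[1 - e^{-\rho V}]$. Fix a compact interval $I \subset (0,\infty)$ with $\lambda_c$ in its interior. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$, $\mu$ and $I$, and that may change from line to line.

\begin{theorem}[Comparison of intensities]
\label{t:c}
Assume only \eqref{a:wk}. For all $\lambda, \lambda' \in I$, $y \ge 1$ and $\rho \in (0,1]$,
\begin{align}
\label{e:c1}
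\P_{\lambda'}[V \ge y] &\le 2\, \P_\lambda[V \ge y] + C (\lambda' - \lambda)^2 \, \E_\lambda[V \wedge y] , \\
\label{e:c2}
M_{\lambda'}(\rho) &\le 2 M_\lambda(\rho) + C (\lambda' - \lambda)^2 \rho^{-1} M_\lambda(\rho) .
\end{align}
\end{theorem}

\begin{theorem}[Bound on the magnetisation]
\label{t:m}
Assume \eqref{a:str}. For all $\lambda \in I$ with $\lambda > \lambda_c$, and all $\rho \in (0,1]$,
\[ M_\lambda(\rho) \ge c \sqrt{\rho} . \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:mfb} from Theorems \ref{t:c} and \ref{t:m}]
Let $t \in (0,1]$. By Theorem \ref{t:m}, then \eqref{e:c2}, and then the inequality $1 - e^{-x} \le x^t$, we have for small $\eps > 0$
\begin{equation}
\label{e:chain}
c \eps \le M_{\lambda_c + \eps}(\eps^2) \le C M_{\lambda_c - \eps}(\eps^2) \le C \eps^{2t} \, \E_{\lambda_c - \eps}[V^t] .
\end{equation}
The case $t = 1$ reads $\chi(\lambda_c - \eps) \ge c/\eps$, so $\gamma \ge 1$. Since $V$ is stochastically increasing in $\lambda$, letting $\eps \downarrow 0$ in \eqref{e:chain} shows that $\E_{\lambda_c}[V^t] = \infty$ for every $t \in (1/2,1]$, so $\delta \ge 2$.

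Suppose that $\triangle < 2$, and fix $u > 1$ with $u \triangle < 2$. For large $y$ put $\eps = y^{-u/2}$. If $k$ is a large enough fixed integer, Markov's inequality gives, for all large $y$,
\[ \P_{\lambda_c - \eps}[V \ge y] \le y^{-k + u(\gamma + \triangle(k-1))/2 + o(1)} \le y^{-u} . \]
Let $F(y) = \E_{\lambda_c}[V \wedge y] = \int_0^y \P_{\lambda_c}[V \ge v] \, dv$. By \eqref{e:c1} with $\lambda = \lambda_c - \eps$ and $\lambda' = \lambda_c$,
\[ F'(y) \le C y^{-u} (1 + F(y)) \]
for almost every large $y$. As $u > 1$, the function $\log(1+F)$ is bounded. This contradicts $\E_{\lambda_c}[V] = \infty$, so $\triangle \ge 2$.
\end{proof}

\begin{remark}
Theorem \ref{t:m} enters only through the first inequality in \eqref{e:chain}. That inequality also follows from \eqref{e:drt}, because $M_\lambda(\rho) \ge \theta(\lambda)$ by Corollary \ref{c:vc} below. A reader who accepts \eqref{e:drt}, as \cite{dm} does, can therefore stop after Section \ref{s:pc}.
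\end{remark}

\subsection{About the proof}
In \cite{dm}, intensities are compared by running an exploration algorithm on a discretised space of balls and bounding the relative entropy of what it reveals. The size of the revealed region is then related to $V$ using greedy lattice animals and domination by product measures. We replace these two steps, and the input \eqref{e:drt}, as follows.

\smallskip
First, a cluster of $n$ balls has weight $\lambda^n e^{-\lambda W}$, where $W$ is the measure of the set of balls that touch it. We apply the arithmetic-geometric mean inequality to two such weights (Section \ref{s:ci}). The idea of comparing cluster weights at nearby parameters is Newman's \cite{new86,new87}, and taking the geometric mean amounts to computing a Hellinger affinity. For Bernoulli percolation, \eqref{e:c1} is an inequality of Hutchcroft \cite{hut22}, who proved it by the entropy method of \cite{dm21}.

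\smallskip
Second, as in \cite{dm}, we bound $W$ by the number of unit cubes that the cluster meets. Only very small balls can make this number much larger than $V$. By the Mecke equation they account on average for at most half of it (Section \ref{s:vc}).

\smallskip
Third, we prove Theorem \ref{t:m} by estimating a weighted count of pivotal balls in two ways (Section \ref{s:pm}). The lower bound adapts the argument of Duminil-Copin and Tassion \cite{dt16}, which Ziesche \cite{zie18} carried over to bounded radii. The upper bound adapts the proof of the inequality $\partial_\lambda M \le C M \partial_\rho M$ of Aizenman and Barsky \cite{ab87}. We never need the count to be a derivative, so we are free to weight each ball by its size. This is why unbounded radii cause no extra work.

\smallskip
Section \ref{s:more} is not used for Theorem \ref{t:mfb}. It recovers the other theorems of \cite{dm} and treats the exponents defined by counting balls.

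\section{Changing the intensity}
\label{s:ci}
Write $b \sim K$ if the ball $b$ meets the set $K$, and let $W(K) = m(\{b : b \sim K\})$. We use the convention $0 \cdot \infty = 0$. The aim of this section is the following bound.

\begin{proposition}
\label{p:ci}
Let $\lambda, \lambda' > 0$, and let $g : [0,\infty] \to [0,1]$ be measurable. Suppose that, $\P_\lambda$-almost surely, $g(V) = 0$ if $\Cl$ is unbounded. Then
\[ \E_{\lambda'}[1 - g(V)] \le 2\, \E_\lambda[1 - g(V)] + \frac{(\lambda' - \lambda)^2}{\lambda'} \, \E_\lambda[W(\Cl) g(V)] . \]
\end{proposition}

\subsection{Basic properties of the Poisson process}
The paper uses three standard facts, the last two only in Section \ref{s:pm}.
\begin{enumerate}
\item (Mecke equation \cite[Theorem 4.4]{lp18}) For measurable $f \ge 0$, summing over $n$-tuples of distinct balls of $\eta$,
\[ \E_\lambda \Big[ \sum f(b_1, \ldots, b_n, \eta) \Big] = \lambda^n \int \E_\lambda \big[ f(b_1, \ldots, b_n, \eta \cup \{b_1, \ldots, b_n\}) \big] \, dm^{\otimes n} . \]
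\item (Harris inequality \cite[Theorem 20.4]{lp18}) Increasing events $A$ and $B$ of a Poisson process satisfy $\P[A \cap B] \ge \P[A] \P[B]$.
\item (Markov property) Fix a closed set $K$ and a measurable set $U$ of balls. Let $T$ be the set of all $b \in U$ that meet the cluster of $K$ in $\eta \cap U$. Given $\eta \cap T$, which determines $T$, the process $\eta \setminus T$ is Poisson with intensity $\lambda m$ restricted to $T^c$.
\end{enumerate}
To see (3), let $T_0$ consist of the $b \in U$ that meet $K$, and $T_{j+1}$ of those that meet $K$ or a ball of $\eta \cap T_j$. The statement holds for each $T_j$ by induction and independence over disjoint sets, and it passes to the limit $T_j \uparrow T$.

\subsection{Proof of Proposition \ref{p:ci}}
Distinct balls $b_1, \ldots, b_n \in \eta$ are exactly the balls of $\Cl$ if and only if $K = \{0\} \cup b_1 \cup \dots \cup b_n$ is connected and meets no other ball of $\eta$. The Mecke equation therefore gives the well-known formula, valid at every intensity,
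\begin{equation}
\label{e:law}
\E_\lambda[ g(V) ; \Cl \text{ bounded} ] = \sum_{n \ge 0} \frac{1}{n!} \int_{K \text{ connected}} g(\Vol(K)) \, w_\lambda \, dm^{\otimes n} , \qquad w_\lambda = \lambda^n e^{-\lambda W(K)} .
\end{equation}
Put $\lambda'' = \lambda^2/\lambda'$. Then
\begin{equation}
\label{e:gm}
\sqrt{w_{\lambda'} w_{\lambda''}} = w_\lambda e^{-h W(K)} , \qquad \text{where } h = \frac{\lambda' + \lambda''}{2} - \lambda = \frac{(\lambda' - \lambda)^2}{2\lambda'} .
\end{equation}
By the arithmetic-geometric mean inequality, $w_{\lambda'} + w_{\lambda''} \ge 2 w_\lambda (1 - h W(K))$. Integrating this as in \eqref{e:law}, and using $\E_{\lambda''}[g(V)] \le 1$, we obtain
\[ \E_{\lambda'}[g(V)] + 1 \ge 2\, \E_\lambda[g(V)] - 2h \, \E_\lambda[W(\Cl) g(V)] , \]
which is the claim. \qed

\section{Volume comparison}
\label{s:vc}
We now relate $W(\Cl)$ to $V$. A \textit{cube} is a translate of $Q = [0,1)^d$ by a point of $\Z^d$, and $s(K)$ is the number of cubes that meet $K$. A ball of radius $r$ meets at most $(2r+2)^d$ cubes, and the centres of the balls of radius $r$ that meet a given cube fill a volume of at most $(2r+1)^d$. Hence
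\begin{equation}
\label{e:geo}
W(K) \le C s(K) \ \text{ under \eqref{a:wk}}, \qquad \int_{b \sim K} s(b)^2 \, dm(b) \le C s(K) \ \text{ under \eqref{a:str}} .
\end{equation}

\begin{proposition}
\label{p:vc}
For every $\lambda \in I$ and every non-increasing $g : [0,\infty] \to [0,1]$,
\[ \E_\lambda[ s(\Cl) g(V) ] \le C \, \E_\lambda[ (1+V) g(V) ] . \]
\end{proposition}

\begin{proof}
Choose $a \in (0,1/2)$ such that $4^d \lambda \mu((0,a]) \le 1/2$ for all $\lambda \in I$, and call a ball \textit{small} if its radius is at most $a$. Let $\Cl_R$ be the cluster of the origin formed by the balls of $\eta$ contained in $B_R$, and let $n_R$ be the number of its balls that are small.

A small ball meets at most $2^d$ cubes. A cube that meets any other ball of $\Cl_R$ meets a ball of radius $a$ contained in $\Cl$, so the block of $3^d$ cubes centred on it contains a part of $\Cl$ of volume at least $\Vol(B_a)$. Each point lies in $3^d$ blocks, and so
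\begin{equation}
\label{e:count}
s(\Cl_R) \le 1 + 3^d V / \Vol(B_a) + 2^d n_R .
\end{equation}
A ball added to $\eta$ can become a ball of $\Cl_R$ only if it meets the original $\Cl_R$, and adding it cannot increase $g(V)$. By the Mecke equation,
\[ 2^d \, \E_\lambda[ n_R \, g(V) ] \le 2^d \lambda \, \E_\lambda \big[ m(\{b \text{ small} : b \sim \Cl_R\}) \, g(V) \big] \le \tfrac12 \E_\lambda[ s(\Cl_R) g(V) ] , \]
since the small balls that meet a given cube have measure at most $2^d \mu((0,a])$. The right-hand side is finite because $\Cl_R \subset B_R$. Multiply \eqref{e:count} by $g(V)$, take expectations, absorb the last term into the left-hand side, and let $R \to \infty$.
\end{proof}

Let $p = \inf_{\lambda \in I} \P_\lambda[Q \subset \mathcal{O}] > 0$, and note that $\P_\lambda[V \ge 1] \ge p$ for $\lambda \in I$.

\begin{corollary}
\label{c:vc}
For all $\lambda \in I$, $y \ge 1$ and $\rho \in (0,1]$,
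\[ \E_\lambda[ s(\Cl) ; V < y ] \le C \, \E_\lambda[V \wedge y] \quad \text{and} \quad \E_\lambda[ s(\Cl) e^{-\rho V} ] \le C \rho^{-1} M_\lambda(\rho) . \]
In particular, $\Cl$ is almost surely bounded on the event $\{V < \infty\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{p:vc} and the inequality $x e^{-x} \le 1 - e^{-x}$, the left-hand sides are at most $C(1 + \E_\lambda[V \wedge y])$ and $C(1 + \rho^{-1} M_\lambda(\rho))$. The additive constants can be absorbed, since $\E_\lambda[V \wedge y] \ge p$ and $\rho^{-1} M_\lambda(\rho) \ge p/2$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t:c}}
\label{s:pc}
By Corollary \ref{c:vc}, Proposition \ref{p:ci} applies to $g(v) = \id_{v < y}$ and to $g(v) = e^{-\rho v}$. Bounding its last term by \eqref{e:geo} and Corollary \ref{c:vc} gives \eqref{e:c1} and \eqref{e:c2} respectively. \qed

\subsection{Proof of Theorem \ref{t:m}}
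\label{s:pm}
Fix $\lambda \in I$ with $\lambda > \lambda_c$, and $\rho \in (0,1]$. Let the \textit{ghost field} $\Gh$ be a Poisson process of intensity $\rho$ on $\R^d$, independent of $\eta$. Write $\P$ for the joint law and $M = M_\lambda(\rho) = \P[0 \lr \Gh]$.

Let $X$ be $\infty$ or $\Gh$. The events $Q \subset \mathcal{O}$ and $Q \lr X$ together imply $0 \lr X$, so $p \, \P[Q \lr X] \le \P[0 \lr X]$ by the Harris inequality. A union bound over cubes gives, for every fixed ball $b$,
\begin{equation}
\label{e:union}
\P[b \lr \infty] \le s(b) \theta(\lambda)/p \quad \text{and} \quad \P[b \lr \Gh] \le s(b) M/p .
\end{equation}

\begin{lemma}
\label{l:exit}
Let $U$ be a deterministic measurable set of balls, and suppose that the cluster $\Cl_U$ of the origin in $\eta \cap U$ is almost surely bounded. Then
\[ \lambda \int_{U^c} s(b) \, \P[b \sim \Cl_U] \, dm(b) \ge p . \]
\end{lemma}

\begin{proof}
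Remove from $\eta$ the balls that make up $\Cl_U$, and call the rest $\eta'$. Finitely many balls of $\eta'$ meet $\Cl_U$, and none of them is in $U$. The set $\Cl$ is the union of $\Cl_U$ and the clusters of these balls in $\eta'$, so if $0 \lr \infty$ then one of those clusters is unbounded. Given the balls of $\Cl_U$, the process $\eta'$ is Poisson with intensity at most $\lambda m$, by the Markov property. A union bound and the Mecke equation for $\eta'$ yield
\[ \theta(\lambda) \le \lambda \int_{U^c} \P[b \sim \Cl_U] \, \P[b \lr \infty] \, dm(b) . \]
Apply \eqref{e:union} and divide by $\theta(\lambda) > 0$.
\end{proof}

Let $\Dl = \Cl(\Gh)$ be the cluster of the ghost field, and let $H = \{0 \notin \Dl\} = \{\Cl \cap \Gh = \emptyset\}$. We estimate in two ways the quantity
\[ \Sigma = \lambda \int s(b) \, \P[ H, \, b \sim \Cl, \, b \sim \Dl ] \, dm(b) . \]

\textit{Lower bound.} Condition on $\Gh$ and on the balls of $\Dl$, which determine $H$. Let $U$ be the set of all balls disjoint from $\Dl$. By the Markov property, $\eta \cap U$ is conditionally Poisson with intensity $\lambda m$ on $U$. On $H$ we have $\Cl_U = \Cl$, and this set is almost surely bounded because $\E[s(\Cl); H] = \E[s(\Cl) e^{-\rho V}] < \infty$. Lemma \ref{l:exit} involves only the law of $\eta \cap U$, so on $H$ it applies conditionally. Averaging gives
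\[ \Sigma \ge p \, \P[H] = p(1-M) . \]

\textit{Upper bound.} Condition instead on the balls of $\Cl$ and on $\Gh \cap \Cl$, which also determine $H$. The other balls and ghost points then form independent Poisson processes, with intensities at most those of $\eta$ and $\Gh$. On $H$ the set $\Dl$ is built from these alone, so the conditional probability that $b \sim \Dl$ is at most $\P[b \lr \Gh]$. By \eqref{e:union}, \eqref{e:geo} and Corollary \ref{c:vc},
\[ \Sigma \le \frac{\lambda M}{p} \, \E \Big[ \id_H \int_{b \sim \Cl} s(b)^2 \, dm(b) \Big] \le C M \, \E[ s(\Cl) e^{-\rho V} ] \le \frac{C M^2}{\rho} . \]

Together the two bounds give $M^2 \ge c \rho (1-M)$. Hence $M \ge 1/2$ or $M^2 \ge c\rho/2$, and the theorem follows. \qed

\medskip
The proof of Theorem \ref{t:mfb} is now complete.

\section{Further consequences}
\label{s:more}

\subsection{The unconditional bounds}
The next statement collects Theorems 1.2--1.4 of \cite{dm}. Write $P(y) = \P_{\lambda_c}[V \ge y] > 0$, and recall that $F(y) = \int_0^y P(v) \, dv$.

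\begin{corollary}
Assume only \eqref{a:wk}. If $\eps > 0$, $\lambda = \lambda_c - \eps \in I$ and $y \ge 1$, then
\begin{gather}
\label{e:u1}
\chi(\lambda) \ge c \eps^{-2} \max \big\{ \theta(\lambda_c + \eps), \, P(\eps^{-2}), \, M_{\lambda_c}(\eps^2) \big\} , \\
\label{e:u2}
\P_\lambda[V \ge y] \ge P(y) \exp \big( -1 - C \eps^2 F(y)/P(y) \big) .
\end{gather}
Suppose also that $\theta(\lambda_c + \eps) \ge c_0 \eps^{\beta_0}$ for all $\eps \in (0,\eps_0)$, where $c_0, \beta_0, \eps_0 > 0$. Then, with $c$ now depending on these constants too, for all $\rho \in (0,1]$ and $y \ge 1$,
\begin{equation}
\label{e:u3}
M_{\lambda_c}(\rho) \ge c \rho^{\beta_0/2} \quad \text{and} \quad P(y)^{2/\beta_0 - 1} F(y) \ge c .
\end{equation}
\end{corollary}

\begin{proof}
We apply Theorem \ref{t:c} on an interval large enough to contain all the intensities below. By Corollary \ref{c:vc}, $\theta$ is the probability that $V = \infty$.

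Each term of the maximum in \eqref{e:u1} is at most $2 M_{\lambda_c + \eps}(\eps^2)$. For $\eps \le 1$ this is at most $C M_\lambda(\eps^2) \le C \eps^2 \chi(\lambda)$ by \eqref{e:c2}. For $\eps > 1$ it suffices that $\chi(\lambda) \ge p$.

For \eqref{e:u3}, note that \eqref{e:c2} gives $\theta(\lambda_c + \sqrt{\rho}) \le C M_{\lambda_c}(\rho)$. This proves the first bound for small $\rho$, and monotonicity covers the rest. Next, \eqref{e:c1} gives $c_0 \eps^{\beta_0} \le 2P(y) + C \eps^2 F(y)$ for $\eps < \eps_0$. Choosing $\eps$ so that $c_0 \eps^{\beta_0} = 3P(y)$ proves the second bound. If this choice is not available then $P(y) \ge c$, and the bound follows from $F(y) \ge p$.

For \eqref{e:u2} we truncate the cluster. Let $K_0 = \{0\}$, and let $K_{j+1}$ be the union of $K_j$ and the balls of $\eta$ that meet it. Let $K$ be the union of those $K_j$ with volume less than $y$, so that $\Vol(K) \le V \wedge y$. The set $K \cap K_n$ lies in a deterministic bounded region, since its balls have volume less than $y$. A ball added to $\eta$ can be used in building $K \cap K_n$ only if it meets the original $K \cap K_n$, since the generations before its own are unchanged. The proof of Proposition \ref{p:vc} therefore applies with $g = 1$, and with $K \cap K_n$ and $V \wedge y$ in place of $\Cl_R$ and $V$. With \eqref{e:geo} it gives $\E_{\lambda_c}[W(K)] \le C F(y)$.

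Let $\xi(\eta)$ be the set of balls of $\eta$ that meet $K = K(\eta)$. Almost surely $\xi$ is finite, and $A = \{V \ge y\}$ occurs exactly when the union of $\xi$ has volume at least $y$. A finite set $\zeta \subset \eta$ equals $\xi(\eta)$ if and only if $\xi(\zeta) = \zeta$ and no other ball of $\eta$ meets $K(\zeta)$. So, as in \eqref{e:law}, the law of $\xi$ has weights $\lambda^{|\zeta|} e^{-\lambda W(K(\zeta))}$. Put $\lambda'' = \lambda_c^2/\lambda$, $h = \eps^2/(2\lambda)$ and $x = \eps^2 F(y)/P(y)$. By \eqref{e:gm}, the Cauchy--Schwarz inequality, and Jensen's inequality conditionally on $A$,
\[ \P_\lambda[A] \, \P_{\lambda''}[A] \ge \E_{\lambda_c}[ e^{-h W(K)} ; A ]^2 \ge P(y)^2 e^{-Cx} . \]
Finally, \eqref{e:c1} gives $\P_{\lambda''}[A] \le (2 + Cx) P(y) \le e^{1 + Cx} P(y)$, and \eqref{e:u2} follows.
\end{proof}

\subsection{Counting balls instead of volume}
Let $N$ be the number of balls of $\Cl$. For unbounded radii, \cite[Section 1.3.1]{dm} leaves open whether the mean-field bounds hold when the exponents are defined through $N$. Under \eqref{a:str} they do. Replace \eqref{e:count} by
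\[ s(\Cl_R) \le 1 + (2L+2)^d N + \sum s(b) , \]
where the sum is over the balls of $\Cl_R$ of radius greater than $L$. For non-increasing $g$, the Mecke equation gives
\[ \E_\lambda \Big[ g(N) \sum s(b) \Big] \le \lambda \, \E_\lambda[ s(\Cl_R) g(N) ] \int_{r > L} (2r+2)^{2d} \, d\mu(r) , \]
which can be absorbed once $L$ is large. So Proposition \ref{p:vc} holds for $N$, and Corollary \ref{c:vc} and Theorem \ref{t:c} follow as before, since \eqref{e:law} is valid for any function of the balls of $\Cl$. Theorem \ref{t:m} transfers to $N$ because
\[ 1 - e^{-\rho V} \le 1 - e^{-\rho N} + \rho \, s(\Cl) e^{-\rho N} , \]
whence $M_\lambda(\rho) \le C \, \E_\lambda[1 - e^{-\rho N}]$. The deduction of Theorem \ref{t:mfb} is unchanged.

\end{document}
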